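# Interband sign reversal of the order parameter in dirty anisotropic superconductors at arbitrary temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mazin–Golubov generalization of the Abrikosov–Gor'kov theory gives the sign structure of an anisotropic order parameter at $T_c$. We extend it to all temperatures, to retarded pairing of either sign, and to a class of scatterers of arbitrary strength. We prove that a real solution of the nonlinear equations is either the absolute minimum of the free energy or a saddle point, and that one eigenvalue decides which. Consequently there are no metastable real states, and the gap moduli cannot jump on entering or leaving a real state. This excludes, as an equilibrium transition, the first-order $s_\pm\to s_{++}$ transition recently reported for the two-band Eliashberg model. For two bands in weak coupling we prove that the equilibrium state is unique, and for two equivalent bands we find in closed form where magnetic impurities reverse the sign. Three counterexamples show the limits of these results.

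---

**1.** Controlled disorder is now used to probe the relative sign of the order parameter on different sheets of the Fermi surface [1]. Disorder can also change this sign. Mazin and Golubov [2] extended the Abrikosov–Gor'kov theory [3] to arbitrary anisotropy, and found that interband magnetic scattering can turn a state with equal signs ($s_{++}$) into one with opposite signs ($s_\pm$). Their result comes from the linearized equations. Below $T_c$ the equations are nonlinear and can have several solutions, and one must decide which of them is realized.

We shall call a state *real* if one common phase factor makes the order parameter real everywhere. This includes the $s_{++}$, $s_\pm$ and $d_{x^2-y^2}$ states, and the normal state. All other states, such as $s+is$, are *complex* and break time reversal. As in Ref. [2], we work in the disorder-averaged mean-field theory of a uniform singlet superconductor in zero field, with an order parameter even in frequency.

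First, we shall derive an exact identity for the free energy, which gives a necessary and sufficient condition for a real solution to be the equilibrium state. Second, we shall use it to determine how the sign reversal can take place, and work out the two-band case. Third, we shall show by examples where the conclusions fail. Finally, we shall discuss recent calculations for the iron pnictides.

**2.** The theory of Ref. [2] was carried over to strong scatterers and strong coupling in two-band models by Efremov *et al.* [4] and Korshunov *et al.* [5]. Stanev and Koshelev [6] found that the sign change can go through an $s+is$ state. Silaev, Garaud and Babaev [7] computed weak-coupling phase diagrams in which this state fills a narrow region. On the other hand, Shestakov and Korshunov obtained from the Eliashberg equations a direct first-order transition [8], with a critical end point [9] and a continuation to $T=0$ [10]. These works concern particular two-band models and give no general rule.

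Several known ideas are used below. The Eliashberg free energy can be written as the energy of classical spins [11], and Rens [12] proved uniqueness of its minimum for a positive interaction by using convexity in the squared anomalous amplitudes. In our problem the interaction has either sign, so the relative phases cannot be eliminated. Positivity of the gap operator has served as a sufficient condition for a minimum of the clean BCS functional [13]. In optimization theory, a rank-deficient local minimum of a factorized convex matrix problem is known to be a global one [14]. Our main observation is that the free energy of a dirty anisotropic superconductor has this last structure.

We shall now write down the equations. Let $i$ label finitely many bands, or arbitrarily small patches of the Fermi surface, with densities of states $N_i$ per spin. The symbol $\int_\omega$ means $2\pi T\sum_{0<\omega_n<\omega_c}$ at $T>0$ and $\int_0^{\omega_c}d\omega$ at $T=0$. A state is a set of anomalous Green's functions $f_i(\omega)$ with $|f_i|\le1$. We put $g_i=\sqrt{1-|f_i|^2}$ and

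$$\langle u,v\rangle=\sum_iN_i\int_\omega \mathrm{Re}\,u_i^*v_i .$$

The Eliashberg equations are $f_i/g_i=\tilde\Delta_i/\tilde\omega_i$, where

$$
\begin{aligned}
\tilde\omega_i&=h_i(\omega)+\sum_j\int_{\omega'}Z_{ij}(\omega,\omega')g_j(\omega')+\tfrac12\sum_j\Gamma^+_{ij}g_j,\\
\tilde\Delta_i&=\Delta_i+\tfrac12\sum_j\Gamma^-_{ij}f_j,\qquad
\Delta_i=(\Lambda f)_i=\sum_j\int_{\omega'}\Lambda_{ij}(\omega,\omega')f_j(\omega').
\end{aligned}\tag{1}
$$

Here $h_i\ge\omega$ is the frequency plus any bounded contribution from above the cut-off. The kernel $Z_{ij}=\frac12[\lambda^Z_{ij}(\omega-\omega')-\lambda^Z_{ij}(\omega+\omega')]$ is nonnegative for any positive boson spectral function. The pairing kernel $\Lambda$ includes the Coulomb pseudopotential, and its signs are arbitrary. Both kernels are bounded and symmetric with respect to $\langle\cdot,\cdot\rangle$.

In the Born limit $\Gamma^\pm=\gamma\pm\gamma^s$. The nonmagnetic and magnetic rates $\gamma_{ij},\gamma^s_{ij}\ge0$ are arbitrary, with $N_i\gamma_{ij}$ and $N_i\gamma^s_{ij}$ symmetric. The model of Ref. [2] has $h_i=\omega$, $Z=0$ and a frequency-independent $\Lambda$.

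We also allow point scatterers of arbitrary strength which connect isotropic bands. Let $\mathbf n_i=(-\mathrm{Im}f_i,\mathrm{Re}f_i,g_i)$ and $Q_i=\mathbf n_i\cdot\boldsymbol\tau$, where $\boldsymbol\tau$ are the Nambu matrices. A real symmetric potential $U_{ij}$ enters through $u_{ij}=\pi\sqrt{N_iN_j}\,U_{ij}$. In the self-consistent $T$-matrix approximation, a concentration $c$ contributes to the free energy

$$-\frac c\pi\int_\omega\ln|D|,\qquad D=\frac{\det(1+iuQ)}{\det(1+iuQ)|_{f=0}},\qquad Q=\mathrm{diag}(Q_i).\tag{2}$$

For a randomly oriented classical spin with exchange matrix $J$, scaled in the same way, $u$ is replaced by $J\tau_3$. We admit two kinds of strong scatterers. For both,

$$D=1-\tfrac14\sum_{ij}\Big[(t_{ij}+t^s_{ij})(1-g_ig_j)-(t_{ij}-t^s_{ij})\,\mathrm{Re}f_i^*f_j\Big]\tag{3}$$

with symmetric $t,t^s\ge0$, and $0<D\le1$ when all $g_i>0$.

(i) *Any nonmagnetic potential which connects at most three bands.* Up to a sign, the determinant in (2) is $\det(Q+iu)$. It is affine in each $\mathbf n_i$, because the only quadratic term is $\det Q_i=-1$. It is invariant under common rotations of the $\mathbf n_i$ and, by transposition, under a reflection. For at most three vectors this forces

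$$D=1-\tfrac12\sum_{i<j}t_{ij}(1-\mathbf n_i\cdot\mathbf n_j).$$

Let $S=(1-iu)(1+iu)^{-1}$. Put all vectors along $z$ and reverse the $k$-th one. The formula for a rank-one change of a determinant then gives $D=|S_{kk}|^2$. By unitarity, $\sum_{j\ne k}t_{kj}=\sum_{j\ne k}|S_{kj}|^2$ for every $k$, and therefore $t_{ij}=|S_{ij}|^2$ for $i\ne j$. If all $g_i>0$, the matrix $\tau_3(Q+iu)$ has the positive Hermitian part $\mathrm{diag}(g_i)$. So $D$ cannot vanish, and it is positive by continuity. For equal gap moduli this is the known determinant of a three-terminal Josephson junction [15].

(ii) *Purely interband exchange between two bands.* For later use take $J_{11}=J_{22}=b$ and $J_{12}=\kappa$. The matrices $R_i=\tau_3Q_i$ belong to SU(2), so the determinant is

$$
\begin{aligned}
\det[(R_1^\dagger+ib)(R_2^\dagger+ib)+\kappa^2]={}&(1-b^2+2ibg_1)(1-b^2+2ibg_2)+\kappa^4\\
&+2\kappa^2\big[(g_1+ib)(g_2+ib)-\mathrm{Re}f_1^*f_2\big].
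\end{aligned}\tag{4}
$$

At $b=0$ this gives (3) with $t=0$ and $t^s_{12}=4\kappa^2/(1+\kappa^2)^2\le1$.

With any number of such species $\nu$, the free energy relative to the normal state is

$$
\begin{aligned}
F[f]={}&2\sum_iN_i\int_\omega h_i(1-g_i)+\sum_{ij}N_i\int_\omega\int_{\omega'}Z_{ij}\,[1-g_i(\omega)g_j(\omega')]-\langle f,\Lambda f\rangle\\
&+\tfrac12\sum_{ij}N_i\int_\omega\big[(\gamma_{ij}+\gamma^s_{ij})(1-g_ig_j)-(\gamma_{ij}-\gamma^s_{ij})\mathrm{Re}f_i^*f_j\big]-\sum_\nu\frac{c_\nu}\pi\int_\omega\ln D_\nu .
\end{aligned}\tag{5}
$$

This is the Luttinger–Ward functional in the spin representation [11]. On two-band solutions it equals the potential used in Refs. [9,10], as one checks from $\tilde\omega g+\mathrm{Re}\,\tilde\Delta^*f=(\tilde\omega^2+|\tilde\Delta|^2)^{1/2}$. Its variation is $\delta F=2\langle Mf,\delta f\rangle$, where

$$
M=P-\Lambda,\qquad P_{ij}(\omega)=\frac{\tilde\omega_i}{g_i}\delta_{ij}-\tfrac12\Gamma^-_{ij},\qquad
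\Gamma^\pm_{ij}=\gamma_{ij}\pm\gamma^s_{ij}+\sum_\nu\frac{c_\nu(t_{\nu,ij}\pm t^s_{\nu,ij})}{2\pi N_iD_\nu(\omega)} .\tag{6}
$$

Thus $Mf=0$ is Eq. (1) with these rates. The usual $T$-matrix equations differ only by a multiple of $(g_i,f_i)$ added to $(\tilde\omega_i,\tilde\Delta_i)$, which drops out.

By a *solution* we mean a state with $g_i>0$, with $D_\nu$ bounded away from zero, and with $Mf=0$. For a solution $\tilde\omega_i/g_i=(\tilde\omega_i^2+|\tilde\Delta_i|^2)^{1/2}$ is bounded, so $M$ is a bounded operator. We call a solution *stable* if it is a local minimum of $F$ under uniformly small variations. An *equilibrium state* is an absolute minimum of $F$.

**3.** Now we shall compare two states. Let $f$ be a solution, or any state with $g_i$ bounded away from zero, and let $f'$ be arbitrary. Put $r_i=g_i'/g_i$ and $y_\nu=D'_\nu/D_\nu$. With $a,b$ standing for pairs $(i,\omega)$, we have three elementary equalities:

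$$
\begin{aligned}
\ln D-\ln D'&=-\frac{D'-D}{D}+(y-1-\ln y),\\
2(g-g')&=\frac{g^2-g'^2}{g}+\frac{(g'-g)^2}{g},\\
g_ag_b-g_a'g_b'&=\frac{g_b}{2g_a}(g_a^2-g_a'^2)+\frac{g_a}{2g_b}(g_b^2-g_b'^2)+\tfrac12g_ag_b(r_a-r_b)^2 .
\end{aligned}
$$

Insert the first one in $F[f']-F[f]$. By (3), its linear part has the form of a Born term and completes the rates to $\Gamma^\pm$ of Eq. (6). Then apply the other two, using $g^2-g'^2=|f'|^2-|f|^2$. The coefficients of $|f_i'|^2-|f_i|^2$ add up to $N_i\tilde\omega_i/g_i$. We obtain the exact identity

$$F[f']-F[f]=\langle f',Mf'\rangle-\langle f,Mf\rangle+\mathcal R,\tag{7}$$

where $M$ is evaluated in the state $f$ and

$$
\begin{aligned}
\mathcal R={}&\sum_iN_i\int_\omega h_i\frac{(g_i'-g_i)^2}{g_i}
+\tfrac12\sum_{ij}N_i\int_\omega\int_{\omega'}Z_{ij}\,g_i(\omega)g_j(\omega')[r_i(\omega)-r_j(\omega')]^2\\
&+\tfrac14\sum_{ij}N_i\int_\omega\Gamma^+_{ij}g_ig_j(r_i-r_j)^2+\sum_\nu\frac{c_\nu}\pi\int_\omega(y_\nu-1-\ln y_\nu).
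\end{aligned}\tag{8}
$$

Every term of $\mathcal R$ is nonnegative. The identity expresses the convexity of $F$ in the matrix $\mathrm{Re}f_a^*f_b$. The quantities of indefinite sign, $\Lambda$ and $\Gamma^-$, multiply this matrix linearly and do not appear in $\mathcal R$.

We shall also need the positivity of $P$. Since $|\Gamma^-_{ij}|\le\Gamma^+_{ij}$ and $(g_j/g_i)|v_i|^2+(g_i/g_j)|v_j|^2\ge2|v_i||v_j|$,

$$\langle v,Pv\rangle\ge\sum_iN_i\int_\omega h_i|v_i|^2/g_i>0\qquad(v\ne0).\tag{9}$$

Let us first check that an equilibrium state exists and is a solution. At $T>0$ a minimum exists by compactness, and $F\le F[0]=0$ bounds each $D_\nu$ from below. If some $g_i(\omega)$ vanished, tilting $\mathbf n_i$ towards $z$ by an angle $\epsilon$ would raise $g_i$ in first order and change $f_i$ only in second order. This would lower $F$. So the minimum is interior, and $Mf=0$.

At $T=0$ put $F_0=F+\langle f,\Lambda f\rangle$. By (7) and (9),

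$$F_0[f']\ge F_0[f]+2\langle Pf,f'-f\rangle\qquad\text{whenever }\sup|f|<1.$$

Taking $f=(1-\epsilon)f'$ and using Fatou's lemma shows that $F_0$ is the supremum of these affine functionals. It is therefore weakly lower semicontinuous in $L^2$. The operator $\Lambda$ is compact and the set $|f_i|\le1$ is weakly compact, so a minimum exists.

Now vary this minimum on frequency sets of small measure. For almost every $\omega$, the vector $f(\omega)$ must minimize the integrand of $F$ in the frozen, bounded fields $h+Zg$ and $\Lambda f$. Comparison with $f(\omega)=0$ bounds $D_\nu$ from below, and the tilting argument gives $g_i>0$. So the minimum is again a solution.

The same arguments apply to the minimum over real states. The lower bounds on $D_\nu$ are locally uniform in the parameters. Hence both minimal values of $F$ are continuous in the parameters. By parameters we mean the kernels, the rates, the $t$'s and the $c_\nu>0$, and also $T>0$ as long as no Matsubara frequency crosses the cut-off.

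Now let $f$ be a solution, so that $\langle f,Mf\rangle=0$. If $M\ge0$, Eq. (7) gives for every $f'$

$$F[f']-F[f]\ \ge\ \mathcal R\ \ge\ \sum_iN_i\int_\omega h_i(g_i'-g_i)^2,\tag{10}$$

and $f$ is an equilibrium state.

Suppose instead that $f$ is real and that $\langle v,Mv\rangle<0$ for some $v$. Since $M$ is real and bounded, we may take $v$ real, bounded, and supported where $g$ exceeds some positive constant. Choose $f'=f+i\epsilon v$. All the products $\mathrm{Re}f_a'^*f_b'$ change only in order $\epsilon^2$. Then so do $g$ and $D_\nu$, and $\mathcal R=O(\epsilon^4)$. Thus

$$F[f']-F[f]=\epsilon^2\langle v,Mv\rangle+O(\epsilon^4)<0$$

for small $\epsilon$. We have proved our main result.

**(A)** *At any $T\ge0$, the following properties of a real solution are equivalent: it is stable; $M\ge0$; it is an equilibrium state. In particular, there are no metastable real states.*

The condition $M\ge0$ says that the linear problem $\Lambda v=\lambda Pv$, with $P$ frozen at the given solution, has no eigenvalue above 1. It can be tested without knowing any other solution.

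Let $f$ be a real equilibrium state. Any other equilibrium state $f'$ has $\mathcal R=0$, so $g'=g$ and $D'_\nu=D_\nu$. Next, change the parameters slightly and let $f'$ minimize the new functional. If the two functionals differ by at most $\epsilon$ at $f$ and at $f'$, the left side of (10) is at most $2\epsilon$. This tends to zero with the change of parameters. Therefore:

**(B)** *If one equilibrium state is real, all equilibrium states have the same $|f_i|$, $D_\nu$, $\tilde\omega_i$ and $|\tilde\Delta_i|$. At such a point the equilibrium $|f_i|$ depend continuously on the parameters (in mean square if $T=0$).*

Two real equilibrium states $f,f'$ may still differ by signs, as for two uncoupled bands. In that case (7) shows that every $f\cos\theta+if'\sin\theta$ is also an equilibrium state, so no barrier separates them.

Suppose now that the real solutions show a first-order transition. That is, two of them have the same $F$ but differ in one of the quantities listed in (B). Neither can be an equilibrium state, so by (A) both are saddle points. If no other real solution lies lower, the minimum of $F$ is strictly below its minimum over real states. By continuity this remains true for nearby parameters.

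A critical end point of the real solutions at $T>0$ is treated in the same way. For real $v$, Eqs. (7) and (8) give

$$F[f+\epsilon v]-F[f]\ge\epsilon^2\Big[\langle v,Mv\rangle+\sum_iN_i\int_\omega h_if_i^2v_i^2/g_i^3\Big]+O(\epsilon^3).$$

A soft mode which changes the moduli, so that $f_iv_i\not\equiv0$, must therefore have $\langle v,Mv\rangle<0$. Thus:

**(C)** *Suppose that the lowest real solution has a first-order transition in the above sense, at any $T\ge0$, or a critical point with such a soft mode, at $T>0$. Then in an open neighborhood of that point every equilibrium state breaks time reversal.*

More can be said when $\Lambda$ has at most two positive eigenvalues, that is, at most two attractive channels. The number of bands and of repulsive channels remains arbitrary. For a complex solution, $\mathrm{Re}f$ and $\mathrm{Im}f$ are independent null vectors of $M$. If also $\langle v,Mv\rangle<0$ for some real $v$, then $M\le0$ on a three-dimensional space. On that space $\Lambda\ge P>0$ by (9), which is impossible. So $M\ge0$, and (10) applies.

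**(D)** *With at most two attractive channels, every complex solution is an equilibrium state. There are then no metastable solutions of any kind, and the conclusions of (B) hold for all values of the parameters.*

**4.** Let us return to weak coupling, where $\Delta_i$ does not depend on frequency and $f=P^{-1}\Delta$. For $T>0$ define the matrix

$$\Pi=\int_\omega P(\omega)^{-1}.$$

At fixed $q=\int_\omega v$, the minimum of $\langle v,Pv\rangle$ is $\sum_{ij}N_iq_i(\Pi^{-1})_{ij}q_j$. Hence $M\ge0$ is equivalent to

$$\lambda_{\max}(\Lambda\Pi)\le1.\tag{11}$$

The gap equation is $\Delta=\Lambda\Pi\Delta$. So *a real superconducting solution is the equilibrium state exactly when $\Delta$ is a leading eigenvector of its own matrix $\Lambda\Pi$.*

In the normal state, for a large cut-off,

$$\Pi=\ln\frac{\omega_c}{2\pi T}-\psi\Big(\frac12+\frac{G}{4\pi T}\Big),\qquad G_{ij}=\delta_{ij}\sum_k\Gamma^+_{ik}-\Gamma^-_{ij}.$$

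Equality in (11) is then the Mazin–Golubov equation for $T_c$. By (A), no first-order transition can occur while the normal state is linearly stable. Equation (11) is the continuation of their formula to all temperatures.

For two bands one eigenvalue of $\Lambda\Pi$ equals 1 in a superconducting solution, and (11) becomes the single inequality

$$\det\Lambda\,\det\Pi\le1 .$$

A complex solution requires $\Lambda=\Pi^{-1}$. In the Born limit $\Pi_{12}$ has the sign of $\gamma_{12}-\gamma^s_{12}$. When this difference is nonzero, a complex state therefore requires $\det\Lambda>0$ and $\Lambda_{12}(\gamma_{12}-\gamma^s_{12})<0$.

For two bands the relative phase is also unique, at any $T\ge0$. We assume that at least two frequencies lie below the cut-off. Let $f,f'$ be equilibrium states. By (D) they have the same $g$, $D_\nu$ and $P$. Put $w(\omega)=\mathrm{Re}(f_1^*f_2-f_1'^*f_2')$. The frequency-independent matrix $X=\mathrm{Re}(\Delta\Delta^\dagger-\Delta'\Delta'^\dagger)$ then equals

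$$X=w\begin{pmatrix}2P_{11}P_{12}&P_{11}P_{22}+P_{12}P_{21}\\ P_{11}P_{22}+P_{12}P_{21}&2P_{21}P_{22}\end{pmatrix}.$$

If some strong species has $t_{12}\ne t^s_{12}$, then $D_\nu'=D_\nu$ gives $w=0$ and $X=0$.

Otherwise assume $\gamma_{12}\ne\gamma^s_{12}$, so that $P_{12}$ and $P_{21}$ are nonzero constants of the same sign. Suppose $X\ne0$. Then $w\det P=\mathrm{sgn}(X_{12})\sqrt{-\det X}$ is constant, and so is $2wP_{12}P_{21}=X_{12}-w\det P$. Hence $w$, $P_{11}$ and $P_{22}$ do not depend on $\omega$, and neither does $f=P^{-1}\Delta$. But $P_{11}$ is $\omega/g_1$ plus a function of $f$, which is a contradiction. So $X=0$ in this case too.

Since weak limits of equilibrium states are equilibrium states, uniqueness also gives continuity. We conclude:

**(E)** *Consider a weakly coupled two-band superconductor with $\gamma_{12}\ne\gamma^s_{12}$, or with a strong interband scatterer of type (i) or (ii). Its equilibrium state is unique up to a common phase and complex conjugation. The quantities $|\Delta_1|$, $|\Delta_2|$ and $\mathrm{Re}\,\Delta_1^*\Delta_2$ are continuous in the parameters. The relative sign can change only through a zero of a gap or through an $s+is$ phase.*

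The mechanism of Ref. [2] can be solved explicitly for two equivalent bands. Take $\Lambda_{11}=\Lambda_{22}>\Lambda_{12}>0$, and let $\gamma^s_{12}=\alpha$ be the only scattering rate. Put

$$\lambda_\pm=\Lambda_{11}\pm\Lambda_{12},\qquad \ell=1/\lambda_--1/\lambda_+>0 .$$

By (E) and the symmetry between the bands, the equilibrium state has $g_1=g_2=g$ and $|\Delta_1|=|\Delta_2|$. With $x=\omega/g$, the eigenvalues of $P$ are $x+\alpha$ on $(1,1)$ and $x$ on $(1,-1)$. By the Cauchy–Schwarz inequality, $M\ge0$ means

$$\lambda_+\int_\omega\frac1{x+\alpha}\le1,\qquad\lambda_-\int_\omega\frac1x\le1 .\tag{12}$$

In the $s_\pm$ state $x=E\equiv(\omega^2+\Delta_-^2)^{1/2}$, where $\Delta_-(T)$ is the clean BCS gap for the coupling $\lambda_-$. The second relation in (12) is then an equality. So, at any temperature where $\Delta_->0$, *the sign-reversed state is the equilibrium state if and only if*

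$$\int_\omega\frac{\alpha}{E(E+\alpha)}\ge\ell .\tag{13}$$

Now take $T=0$ and a large cut-off, and let $\Delta_0=2\omega_ce^{-1/\lambda_+}$. Then $\Delta_-=\Delta_0e^{-\ell}$, and (13) reads $\alpha\ge\alpha_2$, where

$$\alpha_2=\Delta_0e^{-\ell}\zeta,\qquad\frac{\zeta\arccos\zeta}{\sqrt{1-\zeta^2}}=\ell .\tag{14}$$

For $\zeta>1$ the function is continued analytically.

In the $s_{++}$ state put $f=1/\cosh\theta$ and $z=\alpha/\Delta$. Then $x=\Delta(\cosh\theta-z)$ and $\omega=x\tanh\theta$. For $z>1$ we have $x\propto\omega$ at small $\omega$, the second integral in (12) diverges, and the state is unstable. For $z\le1$ the gap equation gives the Abrikosov–Gor'kov value $\Delta=\Delta_0e^{-\pi z/4}$. The second condition in (12) becomes $I(z)\le\ell$, with

$$I(z)=z\int_0^\infty\frac{1-z/\cosh^3\theta}{\cosh\theta-z}\,d\theta=1+\frac{\pi z}4+\frac{\pi/2-\sqrt{1-z^2}\,\arccos(-z)}{z}.$$

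Both $I(z)$ and $ze^{-\pi z/4}$ increase on $[0,1]$. So the ground state is $s_{++}$ exactly for $\alpha\le\alpha_1$, where

$$\alpha_1=\Delta_0\,z\,e^{-\pi z/4},\qquad I(z)=\min(\ell,\,1+3\pi/4).\tag{15}$$

At any finite cut-off the $s_{++}$ and $s_\pm$ ranges are closed and, by (E), disjoint. The normal state violates (12) at $T=0$. Hence the ground state between $\alpha_1$ and $\alpha_2$ is $s+is$.

For small $\ell$, the function in (14) is $\pi\zeta/2-\zeta^2+\dots$ and $I=\pi z/2+z^2/3+\dots$. This gives

$$\alpha_{1,2}=\frac2\pi\Delta_0\ell+O(\ell^2),\qquad\alpha_2-\alpha_1=\frac{32-3\pi^2}{3\pi^3}\,\Delta_0\ell^2+O(\ell^3).\tag{16}$$

The last coefficient is only about $0.026$, but it is positive, as the general argument requires. At $T_c$, Eq. (13) gives the threshold of Ref. [2], $\alpha\simeq4T_c\ell/\pi$. The ground-state threshold is lower by the factor $\Delta_0/2T_c\simeq0.88$. Between the two values, superconductivity appears with equal signs but has opposite signs at $T=0$.

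**5.** One may ask whether the restrictions on the strong scatterers, and on the number of attractive channels in (D), come only from the method. None of them can be simply dropped.

Consider two identical, uncoupled, clean BCS condensates at $0<T<T_c$. They have common real functions $f(\omega)$, $g(\omega)$ and a relative phase $\varphi$. By (7), the second variation of $F$ vanishes only along the two phase rotations. Add a small concentration $c$ of strong scatterers and a small pairing coupling $K$ between the condensates. By the implicit function theorem, the nearby local minima of $F$ are those of a smooth even function

$$F(\varphi)=\mathrm{const}-K\cos\varphi-\frac c\pi\int_\omega\ln|D(\varphi)|+O(c^2+K^2).\tag{17}$$

Here $D$ is evaluated on the clean state, and the error estimate also holds for the $\varphi$ derivatives.

*Two bands with strong intraband and interband exchange.* Let each condensate be one band, and put $b=1$, $\kappa=\sqrt2$ in (4). Then $D=(g_1+g_2+i\,\mathrm{Re}f_1^*f_2)/2$, so

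$$|D|^2=g^2+\tfrac14f^4\cos^2\varphi .$$

*Four bands with a nonmagnetic potential.* Let each condensate consist of two equivalent bands, with the coupling matrix $\frac\lambda2(1-\sigma_x)$ and hence opposite gaps. The matrices $\sigma$ act on this pair of bands. Take

$$u=\begin{pmatrix}0&H\\H&0\end{pmatrix},\qquad H=\frac{\sigma_x+\sigma_z}{\sqrt2}.$$

The two blocks of $Q$ are $g\tau_3+f\sigma_zm$ and $g\tau_3+f\sigma_zm'$, where $m,m'$ are Nambu matrices along two directions in the $xy$ plane at an angle $\varphi$. Eliminating the first block gives $D=\det W/16$, with $W=2g\tau_3+f(\sigma_xm+\sigma_zm')$. The eigenvalues of $W^2$ are $4g^2+2f^2(1\pm\sin\varphi)$, each twice. Therefore

$$D=g^2+\tfrac14f^4\cos^2\varphi .$$

In both examples the impurity term in (17) has equal, nondegenerate minima at $\varphi=0$ and $\varphi=\pi$, with a barrier between them. Fix a small nonzero ratio $K/c$ and take $c$ small. Both real states are then stable, and their free energies differ by $2K+O(c^2)$. So one of them is metastable, (A) fails, and *the sign reversal is a first-order transition with hysteresis.* In particular, three is the largest number of bands for which (i) can be admitted.

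*Three attractive channels.* Take six clean equivalent bands with $\Lambda_{ij}=\lambda\,\mathbf e_i\cdot\mathbf e_j$, where $\mathbf e_i$ are unit vectors along the fivefold axes of an icosahedron. Below $T_c$ an equilibrium state has $\Delta_i=\mathbf e_i\cdot\boldsymbol\eta$ with $\boldsymbol\eta\ne0$. If all equilibrium states had the same moduli, the icosahedral symmetry would make all $|\Delta_i|$ equal.

The six matrices $\mathbf e_i\mathbf e_i^T$ span the real symmetric $3\times3$ matrices, since their Gram matrix $(1+4\delta_{ij})/5$ is nonsingular. Equal $|\Delta_i|$ would therefore make $\mathrm{Re}\,\boldsymbol\eta\boldsymbol\eta^\dagger$ a nonzero multiple of the unit matrix. This is impossible, because its rank is at most two. So equilibrium states with different moduli coexist, and (D) does not extend to three channels.

**6.** Finally, we shall discuss the two-band model of the iron pnictides studied in Refs. [8–10]. It has $(\lambda_{aa},\lambda_{ab},\lambda_{ba},\lambda_{bb})=(3.0,-0.2,-0.1,0.5)$, $N_b=2N_a$, a positive $\lambda^Z$, and scatterers of type (i). It thus satisfies the assumptions of (A)–(C).

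In the Born limit these authors find that the free energies of an $s_\pm$ and an $s_{++}$ solution cross near the scattering rate $1.16\,T_{c0}$, for $T\lesssim0.07\,T_{c0}$ [9]. They find such a crossing also at $T=0$, over a range of scattering strengths, with a jump of the smaller gap and of the penetration depth [10]. We take these numerical solutions as given.

By (A) and (B), both solutions are saddle points at the crossing, so the crossing is not an equilibrium transition. If they are the lowest real solutions, as those calculations indicate, then by (C) the whole reported line lies inside a phase with broken time reversal. So does its finite-temperature end point, provided the soft mode there changes the gap moduli. At the edges of this phase the moduli are continuous. The scenario found in weak coupling in Refs. [6,7] is thus forced in the strong-coupling model as well. We have not computed the width of this phase. Since the retarded kernel has many attractive channels, we also do not exclude further transitions inside it.

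The instability is easy to miss numerically. An iteration of Eq. (1) that starts from a real state stays real, whatever the common phase. The calculations of Ref. [16], which kept both Nambu components, started from such states. A direct test is to compute the largest eigenvalue of $\Lambda v=\lambda Pv$ on each real branch. The complex phase begins where this eigenvalue rises above 1.

For irradiation experiments such as Ref. [1], the theory allows no equilibrium jump of the gap moduli between $s_\pm$ and $s_{++}$ states. A change of sign at which both gaps stay finite points instead to an intermediate phase with broken time reversal, which by (16) may be narrow. A true jump between two time-reversal-symmetric states would require something outside Eq. (5), such as strong scatterers of the kinds considered in Sec. 5, coupling to the lattice, or inhomogeneity.

## References

[1] G. Ghigo *et al.*, Phys. Rev. Lett. **121**, 107001 (2018).

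[2] I. I. Mazin and A. Golubov, *Impurity scattering in highly anisotropic superconductors and interband sign reversal of the order parameter* (arXiv, February 1996); A. A. Golubov and I. I. Mazin, Phys. Rev. B **55**, 15146 (1997).

[3] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).

[4] D. V. Efremov, M. M. Korshunov, O. V. Dolgov, A. A. Golubov and P. J. Hirschfeld, Phys. Rev. B **84**, 180512 (2011).

[5] M. M. Korshunov, D. V. Efremov, A. A. Golubov and O. V. Dolgov, Phys. Rev. B **90**, 134517 (2014).

[6] V. Stanev and A. E. Koshelev, Phys. Rev. B **89**, 100505(R) (2014).

[7] M. Silaev, J. Garaud and E. Babaev, Phys. Rev. B **95**, 024517 (2017).

[8] V. A. Shestakov and M. M. Korshunov, Supercond. Sci. Technol. **38**, 055002 (2025).

[9] V. A. Shestakov and M. M. Korshunov, arXiv:2603.09500.

[10] V. A. Shestakov and M. M. Korshunov, arXiv:2612.20918.

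[11] E. A. Yuzbashyan and B. L. Altshuler, Phys. Rev. B **106**, 014512 (2022).

[12] D. Rens, arXiv:2611.21773.

[13] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, Ann. Henri Poincaré **19**, 1507 (2018).

[14] S. Burer and R. D. C. Monteiro, Math. Program. **95**, 329 (2003); F. Bach, J. Mairal and J. Ponce, arXiv:0812.1869, Proposition 4.

[15] B. van Heck, S. Mi and A. R. Akhmerov, arXiv:1408.1563; see also arXiv:2401.16262.

[16] V. A. Shestakov and M. M. Korshunov, arXiv:2503.06679.
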